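\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\p}{\mathfrak p}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\IK}{\mathrm I}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{conv}[theo]{Convention}
\newtheorem{crit}[theo]{Criterion}
\newtheorem{claim}[theo]{Claim}
\newtheorem{Fact}[theo]{Fact}

\begin{document}

\title[Low degree rational curves on K3 surfaces]{A short proof of the Rams--Sch\"utt theorem on low degree rational curves on K3 surfaces}
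\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{Primary: 14J28; Secondary 14J27, 14C20}
\keywords{K3 surface, rational curve, quasi-polarization, elliptic fibration, complex multiplication}

\begin{abstract}
Rams and Sch\"utt showed that a quasi-polarized K3 surface of high degree with $r_0$ exceptional curves carries at most $24-r_0$ rational curves of small positive degree, and that this bound is attained for $1\leq r_0\leq 17$. We give a short proof of their theorem. It makes the upper bound effective, and it yields the examples in characteristic $p>3$ in the same range of degrees as over $\CC$, apart from one case in characteristic $7$ which their theorem does not cover either.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

An elliptic K3 surface has at most $24$ rational curves in its fibres. The same number governs rational curves of bounded degree on K3 surfaces of high degree. Over $\CC$ this was discovered by Miyaoka \cite{Miyaoka}. Degtyarev \cite{degt} determined the precise maxima for lines, and Rams and Sch\"utt \cite{RS-24} extended his lattice-theoretic method to higher degrees and to positive characteristic. For the sharpness of the bound for smooth rational curves, see \cite{RS-conics}, \cite{DR}.

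This note concerns models with Du Val singularities. A quasi-polarized K3 surface of degree $2h$ is a K3 surface $X$ together with a nef, base-point free divisor $H$ of square $2h>0$. It is birationally quasi-polarized if $|H|$ maps $X$ birationally onto its image. Put
\[
r_i:=\#\{\text{rational curves } C\subset X \text{ with } C.H=i\},\qquad S_d:=r_1+\hdots+r_d,
\]
so that $r_0$ counts the curves contracted by $|H|$. We prove the main theorem of \cite{RS} in the following form.

\begin{theo}
\label{thm}
Let $d\in\NN$, and let $k$ be an algebraically closed field of characteristic $p\neq 2,3$.
\begin{enumerate}
\item[(i)]
If $h\geq 1641d^2$, then every quasi-polarized K3 surface of degree $2h$ over $k$ satisfies
\[
S_d\leq 24-r_0.
\]
\item[(ii)]
If $h\geq 1641d^2$ and $S_d>21-r_0$, then one genus one fibration contains all rational curves of degree at most $d$ in its fibres.
\item[(iii)]
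Let $d\geq 3$, $h\geq d^2-1$ and $r\in\{1,\hdots,17\}$. If $p=7$ and $7\mid d$, assume that $r\leq 16$. Then there is a birationally quasi-polarized K3 surface of degree $2h$ over $k$ with
\[
r_0=r \quad\text{ and }\quad r_d\geq 24-r.
\]
\end{enumerate}
\end{theo}

This contains all five parts of \cite[Thm.~1.1]{RS}. There, (i) and (ii) are stated for $h\gg 0$, and (iii) is the case $k=\CC$. Parts (iv) and (v) of loc.\ cit.\ assert existence when $p\equiv 1 \bmod 4$, when $p\nmid d$, and when $p>4\sqrt{d+1}$, each time for $h$ above a bound which is at least $d^2-1$. None of these cases allows $p=7$ and $7\mid d$. We have not optimized the constant $1641$; for (i), the range $h>42d^2$ is indicated in \cite[Rem.~4.4]{RS}.

The proof of (i) and (ii) in \cite{RS} goes through hyperbolic graphs and their intrinsic polarizations. We use one divisor and one application of the Hodge Index Theorem instead. The mechanism comes from \cite[\S 7]{RS-24}, where it is applied to divisors of Kodaira type of degree at most $6d$. We only add that any $22$ curves support a suitable divisor of bounded weight.

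Most of the work lies in the existence statement. From \cite{RS} we keep the shape of the polarization, and the plan of deforming a surface with an $\IK_{18}$ fibre which is attached to a CM elliptic curve with $j\neq 12^3$. Three changes make the plan short.
\begin{itemize}
\item
Nefness follows from the Hodge Index Theorem (compare \cite[\S 2]{DR}). Hence the CM discriminant only has to satisfy a congruence, and its size is irrelevant.
\item
We may therefore move away from $j\equiv 12^3 \bmod p$ by an isogeny. This replaces the case analysis of \cite[\S 6]{RS} and its estimate of Gross--Zagier type. Good reduction is read off from a Weierstrass equation.
\item
A surface is only deformed when the relevant lattice has determinant prime to $p$. A first-order computation then replaces the moduli strata and the rigidity argument by means of heights and Artin invariants.
\end{itemize}

Section \ref{s:setup} collects standard facts, and Section \ref{s:bound} proves (i) and (ii). In Section \ref{s:exist} we reduce (iii) to a statement on elliptic fibrations, which is proved in Sections \ref{s:I18} and \ref{s:deform}. No result of \cite{RS} or \cite{RS-24} is used.

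\begin{conv}
Throughout, $k$ and $p$ are as in Theorem \ref{thm}, and $p=0$ is allowed. Curves are reduced and irreducible. Root lattices are negative-definite.
\end{conv}

\section{Set-up}
\label{s:setup}

Let $X$ be a K3 surface over $k$. The lattice $\NS(X)=\mathrm{Pic}(X)$ is even of signature $(1,\rho-1)$ with $\rho\leq 22$, and every curve on $X$ has square at least $-2$. We need two classical results on linear systems (see \cite{S-D} and \cite[Ch.~2, 11]{Huy}).

\begin{Fact}
\label{fact:fibr}
A nef divisor $D\neq 0$ with $D^2=0$ is linearly equivalent to a multiple of the fibre of a genus one fibration $X\to\PP^1$. As $p\neq 2,3$, the general fibre is smooth, and the Euler numbers of the singular fibres add up to $24$. In particular, the singular fibres have at most $24$ components in total.
\end{Fact}

\begin{crit}[Saint-Donat]
\label{crit}
Let $H$ be nef with $H^2>8$. If $H.C>2$ for all curves $C$ with $C^2=0$, then $|H|$ is base-point free and maps $X$ birationally onto its image.
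\end{crit}

By an elliptic K3 surface we mean a K3 surface with an elliptic fibration and a zero section $O$; see \cite{SS} for the general theory. We write $F$ for the class of a fibre. The fibre components which do not meet $O$ form a basis of a root lattice $R(X)$. We put
\[
W(X):=\{v\in\NS(X);\; v\perp F,\ O,\ R(X)\}.
\]
We call $X$ {\bf semi-stable} if all singular fibres have type $\IK_n$. By Fact \ref{fact:fibr}, there are then exactly $24-\rank R(X)$ singular fibres.

\begin{Fact}
\label{fact:vertical}
Let $Z\in\NS(X)$ with $Z.F=0$. By the Hodge Index Theorem, $Z^2\leq 0$, with equality only for $Z\in\ZZ F$. If $Z^2=-2$, then $Z$ or $-Z$ is effective by Riemann--Roch, hence a sum of fibre components. If in addition $Z.O=0$, it follows that $Z\in R(X)$.
\end{Fact}

\section{Proof of Theorem \ref{thm} (i), (ii)}
\label{s:bound}

Let $\Gamma$ be the set of rational curves of degree at most $d$, so that $\#\Gamma=r_0+S_d$. There is nothing to prove unless $\#\Gamma\geq 22$, which we now assume.

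\begin{claim}
\label{claim:D}
There is an effective divisor $D=\sum n_iC_i\neq 0$ with $C_i\in\Gamma$ such that $D^2\geq 0$ and $\sum n_i\leq 40$.
\end{claim}

\begin{proof}
Choose $22$ curves in $\Gamma$. If one of them has $C^2\geq 0$, take $D=C$. If two of them have $C.C'\geq 2$, take $D=C+C'$. Otherwise they are $(-2)$-curves with a simple dual graph. Their Gram matrix is not negative-definite because $\rho\leq 22$. Thus the graph is not a union of ADE diagrams, so it contains an extended Dynkin diagram. Let $D$ be the fundamental cycle of this diagram. The sum of its coefficients is $n+1$ for $\tilde A_n$ and $2n-2$ for $\tilde D_n$, where $n\leq 21$, and it is $12, 18, 30$ for $\tilde E_6,\tilde E_7,\tilde E_8$.
\end{proof}

Suppose that $D.C>0$ for some $C\in\Gamma$. Then $(2D+C)^2\geq 2$, and the Hodge Index Theorem gives
\[
4h\leq H^2\cdot(2D+C)^2\leq \bigl(H.(2D+C)\bigr)^2\leq (81d)^2<4\cdot 1641d^2,
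\]
contrary to our assumption. Hence $D.C\leq 0$ for all $C\in\Gamma$. For the components of $D$ equality holds because $D^2\geq 0$. Every other curve meets $D$ non-negatively. Thus $D$ is nef, $D^2=0$, and $D.C=0$ for all $C\in\Gamma$. By Fact \ref{fact:fibr}, $\Gamma$ consists of components of singular fibres of a genus one fibration, and $\#\Gamma\leq 24$. This proves (ii) and (i).
\qed

\section{Proof of Theorem \ref{thm} (iii)}
\label{s:exist}

The surfaces are supplied by the following result, which takes the place of \cite[Thm.~5.1]{RS}. It prescribes only the rank of $R(X)$ and a residue class.

\begin{theo}
\label{thm:ell}
Let $m\in\NN$, $n\in\ZZ$ and $r\in\{1,\hdots,17\}$. If $p=7$ and $7\mid m$, assume that $r\leq 16$. Then there are a semi-stable elliptic K3 surface $X$ over $k$ and a class $v\in W(X)$ such that
\[
\rank R(X)=r \quad\text{ and }\quad v^2/2\equiv n \bmod m.
\]
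\end{theo}

The proof will be completed in \S \ref{ss:pf-ell}. Here we deduce Theorem \ref{thm} (iii). Apply Theorem \ref{thm:ell} with $m=d^2$ and $n=h-d$. Then $N:=(h+d^2-v^2/2)/d$ is an integer congruent to $1$ modulo $d$, and the class
\[
H:=NF+dO+v
\]
satisfies $H^2=2h\geq 16$ and $H.F=d$. It is not divisible by $d$, since $H.O=N-2d$. For every fibre component $\Theta$ we have
\begin{equation}
\label{eq:Theta}
H.\Theta=d\,(O.\Theta)\in\{0,d\}.
\end{equation}

\begin{claim}
\label{claim:nef}
Let $C$ be a curve which is not contained in a fibre. Then $H.C>0$. If $C^2\geq 0$, then $H.C>2$.
\end{claim}

\begin{proof}
Put $\mu=C.F\geq 1$ and $Z=\mu H-dC$. Then $Z.F=0$, so $Z^2\leq 0$. This inequality reads
\[
H.C\;\geq\; \frac{h\mu}{d}+\frac{d\,C^2}{2\mu}.
\]
If $C^2\geq 0$, we get $H.C\geq (d^2-1)/d>2$. If $C^2=-2$ and $\mu\geq 2$, we get $H.C\geq 2h/d-d/2>0$. If $C^2=-2$ and $\mu=1$, we get $H.C\geq -1/d$, so $H.C\geq 0$.

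Suppose that $H.C=0$ in the last case. Then $Z^2=2(h-d^2)$ is $-2$ or $0$, and we apply Fact \ref{fact:vertical}. If $Z^2=-2$, then $d$ divides $H.Z$ by \eqref{eq:Theta}. Hence $d$ divides $H.Z-d\,C.Z=Z^2$, which is impossible for $d\geq 3$. If $Z^2=0$, then $H=dC+aF$ with $a\in\ZZ$, and $H.C=0$ forces $a=2d$. This is impossible because $H$ is not divisible by $d$.
\end{proof}

By \eqref{eq:Theta} and Claim \ref{claim:nef}, $H$ is nef. A curve of square zero inside a fibre is a full fibre, of degree $d>2$. So Criterion \ref{crit} shows that $(X,H)$ is birationally quasi-polarized. The curves of degree zero are exactly the $r$ fibre components which do not meet $O$. In each of the $24-r$ singular fibres, the component meeting $O$ is a rational curve of degree $d$. Hence $r_0=r$ and $r_d\geq 24-r$.
\qed

\section{Surfaces with a fibre of type $\IK_{18}$}
\label{s:I18}

The aim of this section is the following proposition.

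\begin{prop}
\label{prop:I18}
Let $m,c_0\in\NN$, where $c_0$ is not a perfect square. If $p=7$, assume that $-c_0$ is a non-zero square modulo $7$. Then there are a positive integer $c\equiv c_0 \bmod m$, an elliptic K3 surface $X$ over $k$ with singular fibres $\IK_{18}+6\,\IK_1$, and a class $v_0\in W(X)$ with $v_0^2=-2c$.
\end{prop}

We shall find $X$ in the family
\begin{equation}
\label{eq:X}
X_\gamma:\quad y^2+(t^2-3\gamma)xy-y=x^3 \qquad (\gamma^3\neq 1).
\end{equation}
The discriminant $-(t^2-3\gamma)^3-27$ has six simple roots, because $p\neq 2,3$ and $\gamma^3\neq 1$. In the chart $\tau=1/t$ the equation becomes
\begin{equation}
\label{eq:infty}
y^2+(1-3\gamma\tau^2)xy-\tau^6y=x^3.
\end{equation}
At $\tau=0$ this cubic is nodal, and the discriminant vanishes to order $18$. So the smooth minimal model of \eqref{eq:X}, which we also call $X_\gamma$, is an elliptic K3 surface with singular fibres $\IK_{18}+6\,\IK_1$. The section $(0,0)$ has order $3$.

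\subsection{The class $v_0$ over $\CC$}

We use the Shioda--Inose construction \cite{SI} with Inose's equation \cite{Inose} (see also \cite{Shioda} and \cite[\S 4]{S-fields}).

\begin{Fact}
\label{fact:Inose}
Let $E_1,E_2$ be complex elliptic curves and $J_i=j(E_i)/12^3$. Let $\alpha^3=J_1J_2$ and $\beta^2=(1-J_1)(1-J_2)$. Then the K3 surface birational to
\[
\eta^2=\xi^3-3\alpha\xi+s+s^{-1}-2\beta
\]
has the same transcendental lattice as $E_1\times E_2$.
\end{Fact}

\begin{lemm}
\label{lem:CC}
Let $c\in\NN$, and let $E$ be a complex elliptic curve with $\sqrt{-c}\in\End(E)$ and $j(E)=(12\gamma)^3\neq 12^3$. Then $W(X_\gamma)$ contains a class of square $-2c$.
\end{lemm}

\begin{proof}
Take $E_1=E_2=E$, $\alpha=\gamma^2$ and $\beta=1-\gamma^3$. After replacing $\xi$ by $\xi+\gamma$, Inose's equation reads
\[
\eta^2=\xi^2(\xi+3\gamma)+(s-1)^2/s.
\]
The birational substitution $s=y$, $\xi=(1-y)/x$, $\eta=t\xi$ turns it into \eqref{eq:X}.

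Let $-\delta$ be the discriminant of the order $\End(E)$. Then $4c=g^2\delta$, where $g$ is the index of $\ZZ[\sqrt{-c}]$ in $\End(E)$. The lattice $\NS(E\times E)$ is the orthogonal sum of a hyperbolic plane and of $\End(E)$ with the form $-2\deg$, so it has rank $4$ and determinant $-\delta$. Since $H^2(\,\cdot\,,\ZZ)$ is unimodular for both surfaces, Fact \ref{fact:Inose} shows that $\NS(X_\gamma)$ has rank $20$ and determinant $-\delta$.

The classes $F$, $O$ and $R(X_\gamma)\cong A_{17}$ span a lattice of rank $19$ and determinant $18$. Because of the section of order $3$, its primitive closure $M$ has determinant $2$. Write $W(X_\gamma)=M^\perp=\ZZ v_1$. The index of $M\oplus\ZZ v_1$ in $\NS(X_\gamma)$ divides $\det M=2$.

If the index is $1$, then $v_1^2=-\delta/2$, and $gv_1$ has square $-2c$. If it is $2$, then $v_1^2=-2\delta$, and $\NS(X_\gamma)$ contains $a+v_1/2$ for some $a\in M^\vee\setminus M$. The discriminant form on $M^\vee/M\cong\ZZ/2\ZZ$ is non-degenerate, so $a^2\equiv 1/2 \bmod\ZZ$. As $a^2-\delta/2$ is an integer, $\delta$ is odd. Hence $g$ is even, and $(g/2)v_1$ has square $-2c$.
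\end{proof}

\subsection{Avoiding $j=12^3$}

Let $p>0$, and fix a place $\p$ of $\bar\QQ$ above $p$. Recall that an elliptic curve with complex multiplication has integral $j$-invariant, hence good reduction at $\p$, and that reduction is injective on endomorphisms. By Deuring's criterion, the reduction is ordinary if $p$ splits in the CM field, and its endomorphism ring then has rank $2$ (see \cite[Ch.~13]{Lang}).

\begin{lemm}
\label{lem:j}
Let $m,c_0$ be as in Proposition \ref{prop:I18}. There are a positive integer $c\equiv c_0\bmod m$ and an elliptic curve $E$ over $\bar\QQ$ with $\sqrt{-c}\in\End(E)$ and $j(E)\not\equiv 12^3\bmod\p$.
\end{lemm}

\begin{proof}
Let $E_0$ have CM by $\ZZ[\sqrt{-c_0}]$, and let $\bar E_0$ be its reduction. If $j(\bar E_0)\neq 12^3$, we are done. Otherwise $\End(\bar E_0)$ contains square roots of $-1$ and of $-c_0$. Since $c_0$ is not a square, it has rank $4$. By Deuring's criterion and our assumption on $c_0$, this implies $p\neq 7$.

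The curve $\bar E_0\cong\{y^2=x^3+3x^2+2x\}$ has an isogeny $\psi_2$ of degree $2$ to $E'=\{y^2=x^3-6x^2+x\}$, and
\[
j(E')-12^3=66^3-12^3=2^3\cdot 3^6\cdot 7^2\neq 0 \quad\text{ in } \FF_p.
\]
A standard argument replaces $\psi_2$ by an isogeny of degree prime to $pm$. Namely, the natural map
\[
\Hom(\bar E_0,E')\otimes\ZZ/2\ZZ\;\to\;\Hom(\bar E_0[2],E'[2])
\]
is injective, and both groups have order $16$. So there is an isogeny $\psi_1:\bar E_0\to E'$ of odd degree. Let $m'$ be the odd part of $pm$, and put $\psi=m'\psi_1+2\psi_2$. Then $q=\deg\psi$ is odd and congruent to $8$ modulo $m'$, hence prime to $pm$.

Reduction is bijective on $q$-torsion, so $\ker\psi$ lifts to a subgroup of $E_0$. The quotient $\pi:E_0\to E$ by this subgroup has degree $q$, and $E$ reduces to $E'$. Choose $q'\in\NN$ with $qq'\equiv 1\bmod m$. The endomorphism $q'\,\pi\circ\sqrt{-c_0}\circ\hat\pi$ of $E$ has square $-c$, where $c=(qq')^2c_0\equiv c_0\bmod m$.
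\end{proof}

\begin{rem}
The curve $E_0$ itself may fail even when $p>4\sqrt{c_0}$, contrary to the estimate quoted in \cite[\S 6.4]{RS}. For instance, $j(\sqrt{-3})-12^3=2^4\cdot 3^3\cdot 11^2$. Lemma \ref{lem:j} makes that estimate unnecessary.
\end{rem}

\subsection{Proof of Proposition \ref{prop:I18}}

If $p=0$, let $c=c_0$ and let $E$ have CM by $\ZZ[\sqrt{-c_0}]$. Then $j(E)\neq 12^3$, because $c_0$ is not a square. If $p>0$, take $c$ and $E$ from Lemma \ref{lem:j}. Write $j(E)=(12\gamma)^3$ with $\gamma\in\bar\QQ$. N\'eron--Severi groups do not change under extensions of algebraically closed fields, so the class $v_0$ of Lemma \ref{lem:CC} exists on $X_\gamma$ over $\bar\QQ$. This settles the case $p=0$.

Let $p>0$. Choose a number field over which $\gamma$, $v_0$ and the fibre components are defined, and let $A$ be its valuation ring at $\p$. Then $\gamma\in A$, and $\gamma^3-1$ is a unit. Hence the Weierstrass model \eqref{eq:X}, \eqref{eq:infty} is smooth over $A$ outside the section $x=y=\tau=0$. There \eqref{eq:infty} has a non-degenerate critical point with respect to $x,y$, and the critical value is a unit times $\tau^{18}$. Formally along this section, the model is therefore given by $x'y'=\tau^{18}$ over $A$. The usual nine blow-ups, performed along sections, resolve the generic and the special fibre at once. So $X_\gamma$ has good reduction, and the special fibre is $X_{\bar\gamma}$ with $\bar\gamma=\gamma\bmod\p$. Specialization preserves $F$, $O$, the components of the $\IK_{18}$ fibre and all intersection numbers. Thus $v_0$ specializes to a class of square $-2c$ in $W(X_{\bar\gamma})$, and we extend scalars to $k$.
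\qed

\section{Deforming the $\IK_{18}$ fibre}
\label{s:deform}

We recall the local deformation theory of a K3 surface $X$ over $k$ (see \cite[\S 1]{Deligne} and \cite[Ch.~9, \S 5]{Huy}). The way we use it is standard; compare \cite{LM}.

\begin{Fact}
\label{fact:def}
The deformations of $X$ over Artin local $k$-algebras are pro-represented by $B=k[[t_1,\hdots,t_{20}]]$, with tangent space $H^1(X,T_X)$. For every line bundle $L$ on $X$, the locus to which $L$ extends is defined by one equation $f_L\in B$. The cup product
\[
H^1(X,T_X)\times H^1(X,\Omega^1_X)\to H^2(X,\OO_X)\cong k
\]
is a perfect pairing, and $L$ extends to the first-order deformation $\kappa$ if and only if $\kappa\cup c_1(L)=0$. We may thus scale $f_L$ so that its linear part is $c_1(L)$. Finally, $c_1(L)\cup c_1(L')\in H^2(X,\Omega^2_X)\cong k$ is the image of the integer $L.L'$.
\end{Fact}

For a fibre of type $\IK_{18}$, we number the components $\Theta_0,\hdots,\Theta_{17}$ cyclically, with $\Theta_0$ meeting $O$.

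\begin{prop}
\label{prop:deform}
Let $X$, $v_0$, $c$ be as in Proposition \ref{prop:I18}, and assume that $c\neq 0$ in $k$. Let $J\subset\{1,\hdots,17\}$, and let $w\in R(X)$ satisfy
\begin{equation}
\label{eq:w}
w.\Theta_i=0 \;\text{ for } i\in J,\qquad w.\Theta_i>0 \;\text{ for } i\in\{1,\hdots,17\}\setminus J.
\end{equation}
Then there are a semi-stable elliptic K3 surface $X'$ over $k$ with $\rank R(X')=\#J$ and a class $v\in W(X')$ with $v^2=w^2-2c$.
\end{prop}

\begin{proof}
Put $v=v_0+w$, so that $v^2=w^2-2c$. The twenty classes $F,O,v,\Theta_1,\hdots,\Theta_{17}$ form a basis of a lattice of determinant $-36c$, which is non-zero in $k$. By Fact \ref{fact:def}, their Chern classes are linearly independent, so their equations form a system of coordinates of $B$. Choose $a_1,\hdots,a_{17}\in k$ such that $a_i=0$ for $i\in J$ and the remaining $a_i$ are linearly independent over the prime field. Define a homomorphism
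\begin{equation}
\label{eq:arc}
B\to k[[z]],\qquad f_F,\ f_O,\ f_v\mapsto 0,\qquad f_{\Theta_i}\mapsto a_iz.
\end{equation}
This gives a formal deformation of $X$ to which $F$, $O$, $v$ and the $\Theta_i$ with $i\in J$ extend.

Some combination of these classes is ample. Indeed, choose $w_J\in\sum_{i\in J}\ZZ\Theta_i$ with $w_J.\Theta_i>0$ for all $i\in J$. By \eqref{eq:w}, the class $w_J+n_1v+n_2O$ is positive on all fibre components for $n_2\gg n_1\gg 0$. It is thus relatively ample, and it becomes ample after adding a large multiple of $F$. By Grothendieck's existence theorem, the deformation and the line bundles come from a smooth projective family of K3 surfaces $\mathcal X$ over $k[[z]]$. Let $X'$ be its geometric generic fibre.

Since $H^1(X,\OO_X(F))=H^1(X,\OO_X(O))=0$, the pencil $|F|$ and the curve $O$ extend to a flat genus one fibration $\mathcal X\to\PP^1_{k[[z]]}$ with a section. The points of the base whose fibres are at worst nodal form an open set. This set contains $\PP^1_k$, so it is everything. Hence $X'$ is a semi-stable elliptic K3 surface.

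Regard $\NS(X')$ as a sublattice of $\NS(X)$ by specialization. We claim that
\begin{equation}
\label{eq:R}
R(X')=\sum_{i\in J}\ZZ\Theta_i.
\end{equation}
The inclusion $\supseteq$ follows from Fact \ref{fact:vertical} on $X'$. Conversely, let $L$ be the class of a fibre component of $X'$ which does not meet $O$. By Fact \ref{fact:vertical} on $X$, it is a root of $R(X)\cong A_{17}$, that is,
\[
L=\pm(\Theta_i+\hdots+\Theta_j)\quad\text{ with } 1\leq i\leq j\leq 17.
\]
The component is defined over a finite extension of $k((z))$, and taking its closure extends $L$ over the valuation ring of that field. This ring contains $k[[z]]$, so \eqref{eq:arc} maps $f_L$ to zero. The coefficient of $z$ gives $a_i+\hdots+a_j=0$. By the choice of the $a_i$, all of $i,\hdots,j$ lie in $J$. This proves \eqref{eq:R}. In particular, $\rank R(X')=\#J$, and $v\in W(X')$ by \eqref{eq:w}.

It remains to return to $k$. The elliptic surface $X'$, the components of its singular fibres and $v$ are defined over a finitely generated $k$-subalgebra of the algebraic closure of $k((z))$. Over a dense open subset of its spectrum, we obtain a smooth family with constant fibre types and intersection numbers. Any closed point of this subset gives the required surface.
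\end{proof}

\subsection{Proof of Theorem \ref{thm:ell}}
\label{ss:pf-ell}

We first choose $w$ in the abstract lattice $A_{17}=\sum_{i=1}^{17}\ZZ\Theta_i$. For $r\leq 16$, the freedom in this choice allows us to keep $c$ prime to $p$.

Fix $J\subset\{1,\hdots,17\}$ with $\#J=r$, such that $9\notin J$ if $r\leq 16$. Since $|\det A_{17}|=18$, there is $w'\in A_{17}$ with $w'.\Theta_i=0$ for $i\in J$ and $w'.\Theta_i=18$ for the other $i$. The vector
\[
u=-\sum_{i=1}^{17}\min(i,18-i)\,\Theta_i
\]
has $u.\Theta_9=2$, is perpendicular to the other basis vectors, and has square $-18$.

If $p$ is a prime divisor of $m$ and $r\leq 16$, choose an integer $e\geq 0$ such that $n+9e^2$ is a non-zero square modulo $p$. This is possible: as $p\geq 5$, there is $b\in\FF_p^\times$ with $b^2\neq -n$, and $6e\equiv b-n/b$ gives $n+9e^2\equiv (b+n/b)^2/4$. In all other cases let $e=0$. Then
\[
w=eu+mw'
\]
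satisfies \eqref{eq:w}, and $w^2/2\equiv -9e^2\bmod m$.

Every residue class contains positive non-squares. So we can choose a non-square $c_0\in\NN$ with
\[
c_0\equiv w^2/2-n \bmod m,
\]
and with $c_0\equiv -1\bmod p$ if $p$ is a prime which does not divide $m$. For $p>0$, it follows that $-c_0$ is a non-zero square modulo $p$, except possibly when $p\mid m$ and $r=17$. In that case $p\neq 7$ by assumption. Hence Proposition \ref{prop:I18} applies to $c_0$ and the modulus $m\cdot\max(p,1)$. It gives $X$, $v_0$ and $c$ with
\[
w^2/2-c\equiv n \bmod m.
\]
If $r=17$, then $w=0$, and $(X,v_0)$ is the required pair. If $r\leq 16$, then $c\neq 0$ in $k$, and Proposition \ref{prop:deform} supplies the pair. This proves Theorem \ref{thm:ell}, and with it Theorem \ref{thm}.
\qed

\end{document}
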